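\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Gaussian fluctuations for products: a short proof]{A short proof of Gaussian fluctuations for products of iid random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coston and O'Rourke proved that the analytic linear eigenvalue statistics of a product of $m$ independent $n\times n$ iid random matrices have a Gaussian limit which is the same for every fixed $m$. We give a short, self-contained proof that needs only finite variances. Following Bordenave, Chafa\"i and Garc\'ia-Zelada, we pass through the characteristic polynomial, but two exact identities take the place of linearization, graph enumeration and compactness. The limit is independent of $m$ because a certain matrix of zeros and ones is idempotent. As a by-product, when the fourth moments are bounded and $m$ grows with $n$, the theorem remains true if and only if $m=o(n)$.
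\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Background Material}

The subject of this note is the central limit theorem for the eigenvalues of a product of independent matrices of the following kind.

\begin{definition}[iid random matrix]
A square matrix is an \emph{iid random matrix} with \emph{atom variable} $\xi$ if its entries are independent and each has the law of $\xi$.
\end{definition}

If $M$ has eigenvalues $\lambda_1,\dots,\lambda_n$, listed with algebraic multiplicity, its \emph{linear statistic} with test function $f$ is $\tr f(M):=\sum_i f(\lambda_i)$. Test functions are always Borel functions on $\C$. Throughout, $X_{n,1},\dots,X_{n,m}$ are independent $n\times n$ iid random matrices with atom variables $\xi_1,\dots,\xi_m$ of variances $\sigma_1^2,\dots,\sigma_m^2$, and
\[
P_n:=n^{-m/2}X_{n,1}\cdots X_{n,m},\qquad \sigma:=\sigma_1\cdots\sigma_m .
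\]

\subsection{Linear Statistics of Products}

The limiting eigenvalue distribution of $P_n/\sigma$ is the image of the uniform law on the unit disk under $z\mapsto z^m$; see \cite{GT,OS}. For $m=1$, Gaussian fluctuations of analytic linear statistics were found by Rider and Silverstein \cite{RS} and extended by O'Rourke and Renfrew \cite{OR}. Polynomial test functions were also treated by Nourdin and Peccati \cite{NP}. For products, Kopel, O'Rourke and Vu \cite{KOV} handled smooth test functions supported in the bulk, under a moment matching condition. The result reproved here is due to Coston and O'Rourke.

\begin{theorem}[Theorem 2.2 from \cite{CO}]\label{thm:CO}
Fix $m\ge1$ and $\delta>0$. Suppose each $\xi_j$ is real, with mean zero, nonzero variance, and a finite moment of order $4+\tau$ for some $\tau>0$. Let $f_1,\dots,f_s$ be analytic near $D_\delta:=\{|z|\le1+\delta\}$ and bounded elsewhere. Then, for suitable deterministic numbers $\mathcal A_n(f_i)$, the vector
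\begin{equation}\label{eq:vector}
\bigl(\tr f_i(P_n/\sigma)-\mathcal A_n(f_i)\bigr)_{i=1}^s
\end{equation}
converges in distribution to a centered Gaussian vector $(F(f_i))_{i=1}^s$ with
\begin{align}
\E\bigl[F(f_i)F(f_j)\bigr]&=-\frac1{4\pi^2}\oint_{\mathcal C}\oint_{\mathcal C}\frac{f_i(z)f_j(w)}{(zw-1)^2}\,dz\,dw,\label{eq:cov1}\\
\E\bigl[F(f_i)\overline{F(f_j)}\bigr]&=\frac1{4\pi^2}\oint_{\mathcal C}\oint_{\mathcal C}\frac{f_i(z)\overline{f_j(w)}}{(z\bar w-1)^2}\,dz\,d\bar w,\label{eq:cov2}
\end{align}
where $\mathcal C$ is the boundary of $D_\delta$.
\end{theorem}

The proof in \cite{CO} replaces the product by an $mn\times mn$ block matrix, its \emph{linearization}. It controls the resolvent of that matrix through least singular value bounds, applies a martingale central limit theorem, and finds the variance from a system of $m$ recursive equations.

\subsection{The Characteristic Polynomial}

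Bordenave, Chafa\"i and Garc\'ia-Zelada later found a much shorter route for a single matrix. We state the real case of their result.

\begin{theorem}[Theorem 1.2 from \cite{BCG}]
Let $m=1$, and let $\xi_1$ be real with mean zero and variance one. Then $\det(I-zP_n)$ converges in distribution, for the topology of locally uniform convergence in $|z|<1$, to $\sqrt{1-z^2}\exp(-\sum_{k\ge1}g_kz^k/\sqrt k)$, where the $g_k$ are independent standard real Gaussians.
\end{theorem}

As they observe, Cauchy's formula turns this into a central limit theorem for analytic test functions. Han \cite[Section 2]{Han} carried their argument over to the linearization in order to bound the spectral radius of $P_n$. Hachem and Louvaris \cite[Theorem 1.4]{HL} extended it to matrices with a variance profile, a class which contains the linearization. When the factors share one atom variable, Theorem \ref{thm:CO} can be derived along these lines with only two moments. This is the simplest earlier approach we know of, and the closest to ours. None of the results quoted in this section is used below.

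\section{Main Results}

\subsection{Fluctuations for Product Matrices}

We prove Theorem \ref{thm:CO} with an explicit centering and under the following weaker hypothesis.

\begin{assumption}\label{assump}
The atom variables $\xi_1,\dots,\xi_m$ are real, with mean zero and finite nonzero variance.
\end{assumption}

\begin{theorem}[Fixed number of factors]\label{thm:main}
Fix $m\ge1$ and $\delta>0$, and suppose Assumption \ref{assump} holds. Let $f_1,\dots,f_s$ be analytic near $D_\delta$, and set
\[
\mathcal A_n(f):=(n-1)f(0)+\frac{f(1)+f(-1)}2 .
\]
Then \eqref{eq:vector} converges in distribution to a centered Gaussian vector with covariances \eqref{eq:cov1} and \eqref{eq:cov2}.
\end{theorem}

Coston and O'Rourke ask what happens when $m$ depends on $n$ \cite[Section 2.1]{CO}. Since the identities behind our proof are exact, they also show how fast $m$ may grow.

\begin{theorem}[Growing number of factors]\label{thm:growing}
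Let $m=m_n\ge1$ and the real atom variables depend on $n$. Suppose $\E\xi_j=0$, $\E\xi_j^2=1$ and $\E\xi_j^4\le K$, with $K$ independent of $j$ and $n$. Then the conclusion of Theorem \ref{thm:main} holds for all $\delta$ and all $f_1,\dots,f_s$ analytic near $D_\delta$ if and only if $m_n/n\to0$.
\end{theorem}

\subsection{Outline and Overview}

Section \ref{sec:tools} fixes notation and recalls textbook facts. Section \ref{sec:reductions} reduces Theorem \ref{thm:main} to the convergence of the traces $\tr P_n^k$ for bounded entries, and Section \ref{sec:traces} proves that convergence. Appendix \ref{sec:growing} contains the proof of Theorem \ref{thm:growing} and is not needed for Theorem \ref{thm:main}.

The plan of studying $\det(I-zP_n)$, truncating in its coefficients, and computing moments of traces is taken from \cite{BCG}. That paper credits the orthogonality of minors to Basak and Zeitouni \cite{BZ} and the truncation to Janson and Nowicki \cite{JN}. Our proof departs from \cite{BCG,Han,HL} in three ways.

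\begin{itemize}
\item Those papers split each trace into a sum over self-avoiding cycles and a remainder. They prove a central limit theorem for the first part by analyzing unions of cycles, and a separate limit theorem for the second (Lemmas 3.4 and 3.5 of \cite{BCG}). Here nothing is split and no graphs appear. Each mixed moment of traces is read off exactly from a product of $m$ matrices of fixed size, one per factor, and all of these tend to the same idempotent. This gives the mean, the covariance, the Gaussian law and the independence of $m$ together.
\item There is no linearization. The Cauchy--Binet formula treats the product directly, and the factors may have different laws.
\item The separate steps of tightness, identification of subsequential limits, and truncation (Lemmas 3.1--3.3 of \cite{BCG}) become the single inequality \eqref{eq:approx}.
\end{itemize}

Sorting index tuples by their pattern of coincidences is a standard device. A related factor-by-factor count was used by Hanin and Nica \cite{HN} for the norm of a long product applied to a vector. The final count of invariant pairings is the one behind the moment formula of Diaconis and Shahshahani \cite{DS} for the orthogonal group; see Stolz \cite{St}. We include its proof.

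\section{Preliminary Tools and Notation}\label{sec:tools}

\subsection{Notation}

We write $[n]:=\{1,\dots,n\}$ and $(n)_k:=n(n-1)\cdots(n-k+1)$, and $\Rightarrow$ denotes convergence in distribution. The submatrix of $M$ with rows $S$ and columns $S'$ is $M[S,S']$.

Let $Z_1,Z_2,\dots$ be independent real Gaussians such that $Z_k$ has variance $k$, and has mean $1$ for even $k$ and mean $0$ for odd $k$. Since $\sum_k r^k\,\E|Z_k|<\infty$ for $0<r<1$, the function
\[
q(z):=\exp\Bigl(-\sum_{k\ge1}Z_k\frac{z^k}k\Bigr)
\]
is almost surely analytic and free of zeros in $|z|<1$.

\subsection{Useful Identities and Standard Facts}

For a square matrix $M$, factoring over the eigenvalues gives
\begin{equation}\label{eq:newton}
\det(I-zM)=\exp\Bigl(-\sum_{k\ge1}\tr (M^k)\frac{z^k}k\Bigr)
\end{equation}
whenever $|z\lambda|<1$ for every eigenvalue $\lambda$. The coefficient of $(-z)^k$ in $\det(I-zM)$ is the sum of the $k\times k$ principal minors of $M$. If $M=M_1\cdots M_m$ is a product of $n\times n$ matrices, the Cauchy--Binet formula turns this sum into
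\begin{equation}\label{eq:CB}
\sum_{S_1,\dots,S_m}\ \prod_{j=1}^m\det M_j[S_j,S_{j+1}],\qquad S_{m+1}:=S_1,
\end{equation}
where each $S_j$ ranges over the $k$-element subsets of $[n]$.

Wick's formula expresses the expectation of a product of $p$ jointly Gaussian variables as a sum over the partitions of $[p]$ into singletons and pairs. Each partition contributes the product of the means of its singletons and the covariances of its pairs.

We also use the method of moments for Gaussian limits, the portmanteau and continuous mapping theorems, and the usual rule for interchanging two limits.

\begin{proposition}[Special case of Theorem 3.2 from \cite{Bill}]\label{prop:approx}
Let $Y_n$, $Y_{n,L}$, $Y^{(L)}$ and $Y$ be random elements of a separable Banach space. Suppose that $Y_{n,L}\Rightarrow Y^{(L)}$ as $n\to\infty$ for each large $L$, that $Y^{(L)}\Rightarrow Y$ as $L\to\infty$, and that $\lim_{L}\limsup_n\E\|Y_n-Y_{n,L}\|=0$. Then $Y_n\Rightarrow Y$.
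\end{proposition}

\section{Reductions}\label{sec:reductions}

After dividing $X_{n,j}$ by $\sigma_j$, we may assume that every atom variable has variance one.

\subsection{Passing to the Characteristic Polynomial}

Put $t:=1/(1+\delta)$ and fix $r\in(t,1)$. Let $\mathcal B$ be the separable Banach space of power series $h=\sum_{k\ge0}h_kz^k$ with $\|h\|:=\sum_k|h_k|r^k<\infty$. Define
\[
q_n(z):=\det(I-zP_n)=\sum_{k\ge0}c_kz^k ,
\]
where the dependence of $c_k$ on $n$ is suppressed.

\begin{theorem}\label{thm:charpoly}
For fixed $m$, we have $q_n\Rightarrow q$ in $\mathcal B$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:charpoly}]
Let $U$ be the set of $h\in\mathcal B$ with no zero in $|z|\le t$. Convergence in $\mathcal B$ implies uniform convergence of $h$ and $h'$ on that disk. Hence $U$ is open, and for $f(z)=\sum_k a_kz^k$ analytic near $D_\delta$, the functional
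\[
\Phi_f(h):=-\frac1{2\pi\sqrt{-1}}\oint_{|z|=t}f(1/z)\frac{h'(z)}{h(z)}\,dz
\]
is continuous on $U$. Set $\Phi_f:=0$ outside $U$. If $h=\exp(-\sum_{k\ge1}p_kz^k/k)$ near the disk $|z|\le t$, termwise integration gives $\Phi_f(h)=\sum_{k\ge1}a_kp_k$.

Almost surely $q\in U$, so $\Prob(q_n\in U)\to1$ by the portmanteau theorem. When $q_n\in U$, every eigenvalue of $P_n$ has modulus less than $1+\delta$, and \eqref{eq:newton} gives
\[
\Phi_f(q_n)=\sum_{k\ge1}a_k\tr P_n^k=\tr f(P_n)-nf(0).
\]
By the continuous mapping theorem, $\tr f(P_n)-nf(0)\Rightarrow\Phi_f(q)=\sum_{k\ge1}a_kZ_k$, jointly for $f=f_1,\dots,f_s$. The limit has mean $a_2+a_4+\cdots=\frac12(f(1)+f(-1))-f(0)$. Therefore \eqref{eq:vector} converges to the centered Gaussian vector given by
\[
F(f):=\sum_{k\ge1}a_k(Z_k-\E Z_k).
\]

If $f_i$ and $f_j$ have Taylor coefficients $a_k$ and $b_k$, the left sides of \eqref{eq:cov1} and \eqref{eq:cov2} equal $\sum_k ka_kb_k$ and $\sum_k ka_k\overline{b_k}$. So do the right sides, by the expansion $(x-1)^{-2}=\sum_{k\ge1}kx^{-k-1}$ for $|x|>1$ and Cauchy's formula for the coefficients.
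\end{proof}

\subsection{Truncation}

For $L$ large enough that the denominators are nonzero, let
\begin{equation}\label{eq:trunc}
\tilde\xi_j:=\xi_j\ind{|\xi_j|\le L}-\E\bigl[\xi_j\ind{|\xi_j|\le L}\bigr],\qquad
\hat\xi_j:=\frac{\tilde\xi_j}{(\E\tilde\xi_j^2)^{1/2}},\qquad
\rho:=\prod_{j=1}^m\E[\xi_j\hat\xi_j].
\end{equation}
Each $\hat\xi_j$ is bounded, with mean zero and variance one, and $|\rho|\le1$. Apply the same operation to every entry of $X_{n,j}$ to obtain $\hat X_{n,j}$, and define $\hat P_n$ and $\hat c_k$ from these matrices. Here is the first of the two exact identities.

\begin{lemma}\label{lem:L2}
For all $n,m,k\ge1$,
\[
\E c_k^2=\E\hat c_k^2=\Bigl(\frac{(n)_k}{n^k}\Bigr)^m,\qquad
\E[c_k\hat c_k]=\rho^k\Bigl(\frac{(n)_k}{n^k}\Bigr)^m .
\]
In particular, $\E c_k^2\le1$ and $\E(c_k-\hat c_k)^2\le2(1-\rho^k)$.
\end{lemma}

\begin{proof}
Expand the minors in \eqref{eq:CB}. This writes $n^{mk/2}c_k$ as a signed sum of $\bigl(\binom nk k!\bigr)^m=((n)_k)^m$ monomials, each the product of $k$ distinct entries from every factor. No two monomials use the same set of entries, because that set determines the $S_j$ and the bijections $S_j\to S_{j+1}$. The same expansion holds for $\hat c_k$.

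Multiply a monomial of $c_k$ by a monomial of $\hat c_k$. If they occupy different positions, some centered entry is independent of all the others in the product, and the expectation is zero. If they occupy the same positions, their signs agree and the expectation is $\rho^k$. This gives $\E[c_k\hat c_k]$. The same computation, with $1$ in place of $\rho$, gives $\E c_k^2$ and $\E\hat c_k^2$.
\end{proof}

The lemma leaves us with finitely many traces and bounded entries.

\begin{theorem}\label{thm:traces}
Fix $m$ and $L$. If the real atom variables are bounded, with mean zero and variance one, then $(\tr P_n^k)_{k=1}^L\Rightarrow(Z_k)_{k=1}^L$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:charpoly}, assuming Theorem \ref{thm:traces}]
Cut off both the entries and the degree at a large integer $L$, by setting $q_{n,L}:=\sum_{k\le L}\hat c_kz^k$. By \eqref{eq:newton}, the coefficients of $q_{n,L}$ are polynomials in $\tr\hat P_n,\dots,\tr\hat P_n^L$, and these polynomials do not depend on $n$. Evaluated at $Z_1,\dots,Z_L$, they give the Taylor polynomial $q^{(L)}$ of $q$ of order $L$. Thus $q_{n,L}\Rightarrow q^{(L)}$ by Theorem \ref{thm:traces}. Also $q^{(L)}\to q$ in $\mathcal B$ almost surely, since $q$ is analytic in the unit disk. Finally, Lemma \ref{lem:L2} gives
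\begin{equation}\label{eq:approx}
\E\|q_n-q_{n,L}\|\le\sum_{k\ge1}r^k\sqrt{2(1-\rho^k)}+\sum_{k>L}r^k .
\end{equation}
The right side does not depend on $n$. As $L\to\infty$ we have $\E(\hat\xi_j-\xi_j)^2\to0$, so $\rho\to1$, and the right side tends to zero by dominated convergence. Proposition \ref{prop:approx} now applies.
\end{proof}

\section{Convergence of the Traces}\label{sec:traces}

We prove Theorem \ref{thm:traces} by the method of moments. Fix positive integers $k_1,\dots,k_p$ with sum $k$, and a permutation $\gamma$ of $[k]$ whose cycles have lengths $k_1,\dots,k_p$.

For partitions $\alpha,\beta$ of the set $[k]$, let $|\alpha|$ be the number of blocks of $\alpha$, and let $\gamma\alpha$ be its image under $\gamma$. The blocks of $\alpha\wedge\beta$ are the nonempty intersections of a block of $\alpha$ with a block of $\beta$. We say that $\alpha$ \emph{refines} $\beta$ if $\alpha\wedge\beta=\alpha$. A \emph{pairing} is a partition whose blocks all have size two.

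To the $j$th factor we attach a square matrix $T_j$, indexed by the partitions of $[k]$:
\[
T_j(\alpha,\beta):=\frac{(n)_{|\alpha|}}{n^{k/2}}\prod_{B\in\alpha\wedge\beta}\E\,\xi_j^{|B|}.
\]
Its size does not depend on $n$ or $m$. Here is the second exact identity.

\begin{lemma}\label{lem:moment}
For all $n,m\ge1$ and all bounded atom variables,
\[
\E\prod_{a=1}^p\tr P_n^{k_a}=\sum_\alpha(T_1\cdots T_m)(\alpha,\gamma\alpha).
\]
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_m$ range over all maps $[k]\to[n]$, and put $u_{m+1}:=u_1\circ\gamma^{-1}$. Then
\[
\prod_{a=1}^p\tr P_n^{k_a}
=\sum_{u_1}\prod_{x=1}^k(P_n)_{u_1(x),u_{m+1}(x)}
=n^{-mk/2}\sum_{u_1,\dots,u_m}\prod_{j=1}^m\prod_{x=1}^k(X_{n,j})_{u_j(x),u_{j+1}(x)}.
\]
Let $\alpha_j$ be the partition of $[k]$ into level sets of $u_j$, so that $\alpha_{m+1}=\gamma\alpha_1$. Two points of $[k]$ select the same entry of $X_{n,j}$ exactly when they lie in the same block of $\alpha_j\wedge\alpha_{j+1}$. By independence, the summand has expectation $\prod_j\prod_{B\in\alpha_j\wedge\alpha_{j+1}}\E\,\xi_j^{|B|}$. Each partition $\alpha$ arises from exactly $(n)_{|\alpha|}$ maps, so the total is $\sum_{\alpha_1,\dots,\alpha_m}\prod_jT_j(\alpha_j,\alpha_{j+1})$.
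\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:traces}]
Consider the row of $T_j$ indexed by $\alpha$ as $n\to\infty$.
\begin{itemize}
\item If $\alpha$ has a singleton block, so does every $\alpha\wedge\beta$. The row vanishes, because $\E\xi_j=0$.
\item If $\alpha$ has no singleton and is not a pairing, then $|\alpha|<k/2$, and the row tends to zero.
\item If $\alpha$ is a pairing, then $(n)_{|\alpha|}/n^{k/2}\to1$. The product of moments is $1$ if $\alpha$ refines $\beta$. Otherwise $\beta$ splits some pair into singletons, and the product is $0$.
\end{itemize}
Hence every $T_j$ converges to the same matrix
\[
Q(\alpha,\beta):=\ind{\alpha\text{ is a pairing that refines }\beta}.
\]
A pairing refines no pairing other than itself, so $Q^2=Q$. Therefore $T_1\cdots T_m\to Q$, and Lemma \ref{lem:moment} gives
\begin{equation}\label{eq:limit}
\E\prod_{a=1}^p\tr P_n^{k_a}\longrightarrow\sum_\alpha Q(\alpha,\gamma\alpha)=\#\{\text{pairings }\alpha:\gamma\alpha=\alpha\}.
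\end{equation}

If an invariant pairing contains $\{x,y\}$, it contains $\{\gamma^lx,\gamma^ly\}$ for every $l$. It therefore matches each cycle of $\gamma$ either with itself or with exactly one other cycle, and one pair determines that matching.

Suppose $x$ and $y$ both lie in the $a$th cycle, say $y=\gamma^lx$ with $0<l<k_a$. Then $\{y,\gamma^{2l}x\}$ is also a pair, which forces $2l=k_a$. So this cycle can be matched with itself in one way if $k_a$ is even, and in no way if $k_a$ is odd. This number is $\E Z_{k_a}$.

Suppose instead that $x$ and $y$ lie in distinct cycles, the $a$th and the $b$th. A power of $\gamma$ fixing one of them must fix the other, so $k_a=k_b$. In that case each of the $k_a$ choices of $y$, for a given $x$, yields a matching. The number of matchings is thus the covariance of $Z_{k_a}$ and $Z_{k_b}$.

By Wick's formula, the limit in \eqref{eq:limit} is $\E\prod_aZ_{k_a}$. All mixed moments of the traces therefore converge to those of the Gaussian variables $Z_k$. This proves Theorem \ref{thm:traces}, and with it Theorem \ref{thm:main}.
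\end{proof}

\appendix

\section{A Growing Number of Factors}\label{sec:growing}

\begin{proof}[Proof of Theorem \ref{thm:growing}]
\emph{Necessity.} Applied to the test functions $z$ and $z^2$, the conclusion gives
\[
c_2=\tfrac12\bigl((\tr P_n)^2-\tr P_n^2\bigr)\Rightarrow\tfrac12(Z_1^2-Z_2).
\]
The limit has second moment $1$, while $\E c_2^2=(1-1/n)^m$ by Lemma \ref{lem:L2}. Fatou's lemma yields $\liminf_n(1-1/n)^m\ge1$, so $m/n\to0$.

\emph{Sufficiency.} Suppose $m=o(n)$. Truncate as in \eqref{eq:trunc}, but at level $\sqrt n$, and form the matrices $T_j$ from the variables $\hat\xi_j$. We claim that
\begin{equation}\label{eq:claims}
\rho\to1\qquad\text{and, for each fixed $k$,}\qquad T_1\cdots T_m\to Q .
\end{equation}
Granting this, \eqref{eq:limit} holds for $\hat P_n$, so its traces converge jointly to the $Z_k$. Let $q_{n,L}:=\sum_{k\le L}\hat c_kz^k$, where $L$ now cuts off only the degree. As before, $q_{n,L}\Rightarrow q^{(L)}$. The bound \eqref{eq:approx} still holds, and its first sum tends to zero as $n\to\infty$. Proposition \ref{prop:approx} gives $q_n\Rightarrow q$, which is all that the proof of Theorem \ref{thm:main} uses. It remains to prove \eqref{eq:claims}.

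Take $n\ge4K$. We have $\E(\xi_j-\tilde\xi_j)^2\le\E[\xi_j^2\ind{|\xi_j|>\sqrt n}]\le K/n$, and hence
\[
\|\hat\xi_j-\tilde\xi_j\|_{L^2}=\bigl|1-\|\tilde\xi_j\|_{L^2}\bigr|\le\sqrt{K/n}\le\tfrac12 .
\]
It follows that $\E[\xi_j\hat\xi_j]=1-\frac12\E(\xi_j-\hat\xi_j)^2\ge1-2K/n$, so $\rho\ge(1-2K/n)^m\to1$. It also follows that $|\hat\xi_j|\le4\sqrt n$ and $\E\hat\xi_j^4\le4^4K$.

In what follows, constants depend only on $k$ and $K$. With $\nu:=\alpha\wedge\beta$,
\[
|T_j(\alpha,\beta)|\le n^{|\alpha|-|\nu|}\prod_{B\in\nu}n^{1-|B|/2}\bigl|\E\,\hat\xi_j^{|B|}\bigr| .
\]
The prefactor is $1$ if $\nu=\alpha$ and at most $1/n$ otherwise. Blocks of size $1$, $2$, $3$ and at least $4$ contribute factors $0$, $1$, $O(n^{-1/2})$ and $O(n^{-1})$, respectively.

If $k$ is odd, then $Q=0$ and $\nu$ has a block of odd size. Thus $T_j=O(n^{-1/2})$, and the product tends to zero.

Let $k$ be even. If $\nu$ is not a pairing, it has a singleton, a block of size at least $4$, or two blocks of size $3$. So $T_j(\alpha,\beta)=O(1/n)$ unless $\nu=\alpha$ is a pairing, in which case $T_j(\alpha,\beta)=1+O(1/n)$. Therefore $T_j=Q+E_j$, where the operator norms satisfy $\|E_j\|\le C/n$ and $\|Q\|\le C$ for some constant $C\ge1$. Expand the product $T_1\cdots T_m$. Since $Q^2=Q$, a term containing $l$ of the $E_j$ has norm at most $C^{l+1}(C/n)^l$. Hence
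\[
\|T_1\cdots T_m-Q\|\le C\bigl((1+C^2/n)^m-1\bigr)\longrightarrow0 .\qedhere
\]
\end{proof}

\end{document}
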